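# Optimal coverage criteria and sharp thresholds for Gilbert's model with geostatistical marking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Poisson balls whose radii are read from an independent stationary random field. We determine exactly which combinations of marginal law and mixing rate force complete coverage. In particular, an infinite mean does not force it, which answers a question of Ahlberg and Tykesson. We show that a mixing field either covers space or has a subcritical phase. In the plane we find the best possible bounds on the critical intensity for every marginal law. We also prove that the phase transition is sharp for every bounded planar field with finite range of dependence and quarter-turn symmetry, assuming neither positive association nor a representation by independent variables.

## 1. Introduction

### 1.1 The model

Let $d\ge2$. Let $\varphi:\mathbb R^d\to[0,\infty)$ be a stationary, jointly measurable random field, and let $\eta$ be an independent Poisson process of intensity $\lambda$. The occupied and vacant sets are
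$$O=\bigcup_{x\in\eta}B(x,\varphi(x)),\qquad V=\mathbb R^d\setminus O .$$
Balls are closed and Euclidean. Distances between sets are taken in the $\ell^\infty$ norm, and $\Lambda_r=[-r,r]^d$. We write $\Phi$ for the law of $\varphi(0)$ and $T(r)=\mathbb P(\varphi(0)>r)$.

The field **covers** if $O=\mathbb R^d$ almost surely for every $\lambda>0$. A set **percolates** if it has an unbounded path component, and $\lambda_c$ is the critical intensity for percolation of $O$. A planar field is **symmetric** if its law is invariant under quarter turns. A field has **finite range** if, for some $R$, its restrictions to any two sets at distance at least $R$ are independent.

Define
$$\alpha(r)=\sup|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|.$$
The supremum is over events $A,A'$ determined by $\varphi$ on axis-parallel cubes $Q,Q'$ with
$$\operatorname{dist}(Q,Q')\ge\max(r,\operatorname{side}Q,\operatorname{side}Q').$$
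We call $\varphi$ **mixing** if $\alpha(r)\to0$.

Ahlberg and Tykesson [AT] use instead the maximal covariance $\bar\pi(n)$ between two neighbouring squares of side $(2+\varepsilon_0/2)n$ with gap $\varepsilon_0n/2$, where $\varepsilon_0\le1/5$. For symmetric fields, $\alpha(r)\le\sup_{n\ge r}\bar\pi(n)$ when $r\ge1$. Indeed, two squares at distance $D\ge1$ with sides at most $D$ fit into such a pair with $n=\lceil2D\rceil$. So our mixing hypothesis follows from theirs.

### 1.2 Previous results

For i.i.d. radii, coverage is equivalent to an infinite $d$-th moment (Hall [H]). Otherwise the critical intensity $\lambda_\Phi$ is positive (Gouéré [G]), and in the plane the transition is sharp (Ahlberg, Tassion and Teixeira [ATT]).

For geostatistical marking in the plane, [AT] proves the following.

* Theorem 1(a): for each $\epsilon>0$, some non-covering field has an infinite moment of order $1+\epsilon$. These examples have finite mean. Question 2 asks whether infinite mean forces coverage, and finding a sufficient condition for coverage is left open.
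* Theorem 1(c): for certain two-point marginals $\lambda_c<\lambda_\Phi$ occurs, and for others $\lambda_c>\lambda_\Phi$ occurs.
* Theorem 2: for symmetric fields, $\lambda_c>0$ if $\bar\pi(n)\to0$ and $\pi_\lambda(n)\to0$, where $\pi_\lambda$ measures the influence of large discs. A crossing condition and a logarithmic mixing rate give $\lambda_c<\infty$. Question 3 asks when the threshold is sharp.

Jacob, Jahnel and Lüchtrath [JJL] proved the existence of a subcritical phase for general spatial graphs in all dimensions, again assuming both mixing and rarity of long edges.

Sharpness without positive association is known for Cox percolation (Hirsch, Jahnel and Muirhead [HJM]) when the environment is a finite-range function of i.i.d. variables, has bounded intensity and satisfies connectivity assumptions. It is also known for certain lattice models with i.i.d. vertex types [HM] and for a class of planar Gaussian fields [MRV]. These proofs use the underlying product or Gaussian structure.

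### 1.3 New results

A **rate** is a function $f:[1,\infty)\to[0,1]$ such that $r^\beta f(r)$ is non-increasing for some $\beta>0$. A field **mixes at rate $f$** if $\alpha(Cr)\le Cf(r)$ for some $C\ge1$ and all $r\ge1$. For $u>0$ put
$$s(u)=\inf\{r\ge1:f(r)\le u\}.$$

**Theorem A (coverage).** Let $d\ge2$ and let $\Phi$ be any law on $[0,\infty)$.

1. Let $f$ be a rate. All fields with marginal $\Phi$ that mix at rate $f$ cover if and only if
$$\int_1^\infty \frac{r^{d-1}\,T(r)}{s(T(r))^d}\,dr=\infty. \tag{1}$$
The integrand is taken to be $0$ where $T(r)=0$.
2. There is always a mixing field with marginal $\Phi$ that does not cover. It can be chosen symmetric if $d=2$, and also of finite range if $\Phi$ has bounded support.

For $f=0$, (1) is Hall's condition. For $f(r)=r^{-\beta}$ it reads $\int_1^\infty r^{d-1}T(r)^{1+d/\beta}dr=\infty$.

Part 2 answers Question 2 of [AT] negatively. More precisely, *for planar fields mixing at rate $r^{-\beta}$, infinite mean forces coverage exactly when $\beta>2$.* Indeed, if the integral converges then $T(r)=O(r^{-2\beta/(\beta+2)})$, which is integrable for $\beta>2$. For $\beta\le2$, the tail $T(r)=1/(r\log r)$ has infinite mean and makes the integral converge.

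Let $\lambda^\circ$ be the critical intensity for planar discs of radius one.

**Theorem B (critical intensities).** Let $d=2$, and let $\Phi$ have essential infimum $a$ and essential supremum $b$, where $0\le a<b\le\infty$. Over all symmetric, mixing, non-covering fields with marginal $\Phi$,
$$\inf\lambda_c=\lambda^\circ/b^2,\qquad \sup\lambda_c=\lambda^\circ/a^2 .$$
If $b<\infty$, every value strictly between these bounds is attained by a finite-range field.

Consequently, both $\lambda_c<\lambda_\Phi$ and $\lambda_c>\lambda_\Phi$ occur for *every* non-degenerate $\Phi$ with finite second moment. For such $\Phi$ we have $\lambda^\circ/b^2<\lambda_\Phi<\lambda^\circ/a^2$. This holds for two-point laws on $(0,\infty)$ by [RT, Theorem 5.1], and follows in general from stochastic comparison and $0<\lambda_\Phi<\infty$.

**Theorem C (dichotomy).** In any dimension $d\ge2$, a mixing field has $\lambda_c>0$ if and only if it does not cover.

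This replaces the hypothesis on large discs in [AT, Theorem 2(a)] by a necessary one. Together with Theorem A, it shows that every marginal law is compatible with a subcritical phase.

**Theorem D (sharpness).** Let $\varphi$ be a bounded, symmetric planar field of finite range.

1. If $\lambda<\lambda_c$, then $V$ percolates almost surely, and the probability that $O$ joins $\Lambda_1$ to $\partial\Lambda_n$ decays exponentially in $n$.
2. If $\lambda>\lambda_c$, the same holds with $O$ and $V$ exchanged.

In particular, for each $t>0$, the probability of an occupied crossing of $[0,tn]\times[0,n]$ tends to $0$ for $\lambda<\lambda_c$ and to $1$ for $\lambda>\lambda_c$.

The field may vanish, and $\lambda_c=\infty$ is allowed. Theorem D gives the sharp threshold asked for in Question 3 of [AT], for this class of fields. We do not prove the crossing bounds *at* $\lambda_c$ that also appear in that question. Compared with [HJM], we need no i.i.d. representation and no connectivity assumption, but we use planarity and symmetry.

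We prove the theorems in the order C, A, D, B.

## 2. Proof of Theorem C

Throughout this section $\varphi$ is mixing.

The bound $\alpha(r)$ also applies to events determined by the marked points $(x,\varphi(x))$, $x\in\eta$, in $Q$ and in $Q'$. To see this, condition on $\eta$ and note that the two conditional probabilities are independent random variables. In particular, the marked process is ergodic.

Let $O_r$ be the union of the balls of radius at least $r$, and set
$$M=\operatorname{vol}\{y:\varphi(y)\ge|y|\},\qquad \ell_\lambda(r)=\mathbb P_\lambda(O_r\cap\Lambda_{3r}\ne\emptyset).$$
Given $\varphi$, the number of balls containing the origin is Poisson with mean $\lambda M$. Up to a null event, it is infinite exactly when $M=\infty$. The first half of the next lemma is a variant of [AT, Proposition 4].

**Lemma 1.** If $\mathbb P(M=\infty)>0$, then $\varphi$ covers. Otherwise $\varphi$ does not cover, and $\ell_\lambda(r)\to0$ for every $\lambda$.

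*Proof.* Suppose infinitely many balls contain $0$. Along a subsequence their centres satisfy $|y|\to\infty$ and $y/|y|\to e$. If $x\cdot e>0$, then eventually $|x-y|\le|y|\le\varphi(y)$. So $O$ contains an open half-space.

By Poincaré recurrence, almost surely every unit lattice cube not contained in $O$ has infinitely many translates not contained in $O$ in each of the $2d$ coordinate directions. In one of these directions the translates eventually lie in the half-space. Hence $O=\mathbb R^d$ almost surely on $\{M=\infty\}$, and ergodicity gives the first claim.

If $M<\infty$ almost surely, then $\mathbb P_\lambda(0\in O)<1$ and $\mathbb P_\lambda(0\in O_r)\to0$. If $O_r$ meets $\Lambda_{3r}$, it contains a ball of radius $r$ inside $\Lambda_{5r}$. Markov's inequality and stationarity give
$$\ell_\lambda(r)\le\frac{\operatorname{vol}\Lambda_{5r}}{\operatorname{vol}B(0,r)}\,\mathbb P_\lambda(0\in O_r)\to0.\qquad\square$$

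For $W\in\{O,V\}$, let $u^W_\lambda(r)$ be the probability that $W$ contains a curve from $\Lambda_r$ to $\partial\Lambda_{3r}$. We use Gouéré's recursion [G], with a mixing term as in [JJL].

**Lemma 2.** There is $\kappa=\kappa(d)\in(0,\frac12]$ with the following property. If $u^O_\lambda(r_0)\le\kappa$, and $\alpha(12r)+\ell_\lambda(r)\le\kappa^2$ for all $r\ge r_0$, then $O$ almost surely does not percolate.

*Proof.* Cover $\partial\Lambda_{10r}$ and $\partial\Lambda_{30r}$ by a bounded number of translates of $\Lambda_r$ centred on them. A curve joining these two surfaces crosses two of the corresponding translates of $\Lambda_{3r}\setminus\Lambda_r$, with centres $x,y$ at distance at least $20r$.

Outside an event of probability $2\ell_\lambda(r)$, these two crossings use only balls centred in $x+\Lambda_{4r}$ and $y+\Lambda_{4r}$ respectively. These cubes have side $8r$ and are at distance at least $12r$. Thus, for some $C_0=C_0(d)\ge1$,
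$$u_\lambda^O(10r)\le C_0\big(u^O_\lambda(r)^2+\alpha(12r)+\ell_\lambda(r)\big).$$
With $\kappa=1/(2C_0)$, induction gives $u^O_\lambda(10^kr_0)\le\kappa$ for all $k$. If percolation had positive probability, ergodicity would give $u_\lambda^O(r)\to1$. $\square$

*Proof of Theorem C.* A covering field has $\lambda_c=0$. For a non-covering field, use Lemma 1 to choose $r_0$ with $\alpha(12r)+\ell_1(r)\le\kappa^2$ for $r\ge r_0$. For $\lambda\le1$ we have $\ell_\lambda\le\ell_1$ and
$$u^O_\lambda(r_0)\le\ell_1(r_0)+\lambda(8r_0)^d.$$
This is at most $\kappa$ for small $\lambda$, so Lemma 2 applies. $\square$

## 3. Proof of Theorem A

Put $q_k=T(2^k)$ and $s_k=s(q_k)$, omitting indices with $q_k=0$. Since $u/s(u)^d$ is non-decreasing in $u$, condition (1) is equivalent to
$$\sum_k q_k(2^k/s_k)^d=\infty. \tag{2}$$

### 3.1 Sufficiency

We use a Borel–Cantelli argument on a grid whose spacing is adapted to the tail. For related criteria for mixing sequences, see [DMR].

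Assume (2) and $\alpha(Cr)\le Cf(r)$, and take $\lambda=1$. For $t\ge1$ we have $f(2ts_k)\le t^{-\beta}q_k$. We can therefore fix $K\ge4C$ so large that, for every $k$,
$$16^d\sum_{j\ge0}\alpha(2^{j-1}Ks_k)\le q_k/8. \tag{3}$$

Let $R_k=2^k/(2d)$ and $I=\{k:Ks_k\le R_k/4\}$. For large $k\notin I$, the ratio $2^k/s_k$ is at most $8dK$, and
$$q_k<f(R_k/4K)\le(R_k/4K)^{-\beta}.$$
So the series (2) still diverges when restricted to $I$.

For $k\in I$, let $X_k$ be the grid of spacing $Ks_k$ in $[R_k,3R_k/2]^d$, started at a corner. It has at least $(R_k/2Ks_k)^d$ points. Each of them is at distance at least $Ks_k$ from every other point of $\bigcup_{i\in I}X_i$.

For $x\in X_k$, let $A_x$ be the event that some point of $\eta$ in $x+\Lambda_{1/2}$ has radius greater than $2^k$. Its ball then contains the origin. The volume $m$ of $\{\varphi>2^k\}$ in this unit cube lies in $[0,1]$ and has mean $q_k$. Hence
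$$q_k/2\le p_x:=\mathbb P(A_x)=\mathbb E[1-e^{-m}]\le q_k.$$
It follows that $\sum_xp_x=\infty$ and $p_x\to0$. For any $k_0$ we can thus choose a finite set $S\subset\bigcup_{k\in I,\,k\ge k_0}X_k$ with $\frac18\le\sum_{x\in S}p_x\le\frac14$.

Fix $x\in S\cap X_k$ and let $\rho=2^jKs_k\ge4$, where $j\ge0$. Divide $x+\Lambda_{2\rho}$ into $16^d$ cubes of side $\rho/4$. This splits the points $y\in S$ with $\rho\le|y-x|_\infty<2\rho$ into at most $16^d$ groups. The unit cubes around the points of one group $J$ lie in a cube of side at most $\rho/2$, at distance at least $\rho/2$ from $x+\Lambda_{1/2}$. Therefore
$$\mathbb P\Big(A_x\cap\bigcup_{y\in J}A_y\Big)\le p_x\sum_{y\in J}p_y+\alpha(\rho/2).$$
Summing over the groups and over $j$, and using (3), gives
$$\mathbb P\Big(A_x\cap\bigcup_{y\in S\setminus\{x\}}A_y\Big)\le \frac{p_x}4+\frac{q_k}8\le\frac{p_x}2.$$

So exactly one $A_x$ with $x\in S$ occurs with probability at least $1/16$. Since $k_0$ was arbitrary, infinitely many $A_x$ occur with probability at least $1/16$. On that event infinitely many balls contain the origin, and Lemma 1 shows that $\varphi$ covers.

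### 3.2 Non-covering fields

Let $U$ be an isotropic stationary field with uniform marginals on $(0,1)$ and range of dependence less than one. For example, convolve white noise with a smooth radial function of small support, normalise, and apply the Gaussian distribution function.

Choose $k_0$ with $q_{k_0}\le\frac12$. For $k\ge k_0$ set
$$v_k=\log\frac{1-q_{k+1}}{1-q_k},\qquad\text{so that}\qquad\sum_{j\ge k}v_j=-\log(1-q_k)\le2q_k.$$
Given lengths $L_k\ge1$, place *level-$k$ cubes* of side $L_k$ at the points of a Poisson process of intensity $v_k/L_k^d$. These processes are independent of each other and of $U$. A given point lies in a cube of level at least $k$ with probability exactly $q_k$.

Define $\varphi(x)$ by applying a quantile function to $U(x)$:

* if the highest level covering $x$ is $k$, use that of $\Phi$ conditioned on $(2^k,2^{k+1}]$;
* if no cube covers $x$, use that of $\Phi$ conditioned on $[0,2^{k_0}]$.

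On the null set of points covered by infinitely many levels, put $\varphi=0$. This field is stationary, is invariant under the symmetries of the cube, and has marginal $\Phi$. If $\Phi$ has bounded support, the field is bounded and has finite range.

If $\varphi(y)\ge|y|>2^{k_0}$, then for some $k$ the point $y$ lies in a level-$k$ cube that meets $B(0,2^{k+1})$. The expected number of all such cubes is at most a constant times
$$\sum_k v_k\big(1+(2^k/L_k)^d\big). \tag{4}$$
If (4) is finite, then $M<\infty$ almost surely, and $\varphi$ does not cover.

Now let $Q,Q'$ be at distance $D\ge1$, with sides at most $D$. A level-$k$ cube meeting both has $L_k\ge D$, and the expected number of such cubes is at most $2^dv_k$. Deleting all cubes that meet both makes the fields on $Q$ and $Q'$ independent. Hence
$$\alpha(r)\le3\cdot2^d\sum_{k:L_k\ge r}v_k\qquad(r\ge1). \tag{5}$$
The same argument, with other constants, bounds $\bar\pi$. So the examples below are also mixing in the sense of [AT].

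For part 2, take $L_k=2^k$. Then (4) is finite and the right side of (5) tends to zero.

For necessity in part 1, suppose (2) fails and take $L_k=s_k$. Since $v_k\le2q_k$ and $\sum v_k<\infty$, the sum (4) is finite. If $r\ge2$ and $k$ is the first index with $s_k\ge r$, then $q_k<f(r/2)$. So (5) gives $\alpha(r)\le6\cdot2^df(r/2)$, and the field mixes at rate $f$. $\square$

## 4. Proof of Theorem D

We explore a vacant cluster, use independence outside its neighbourhood, and close the remaining gap by lowering $\lambda$ slightly. This is sprinkling in the spirit of Grimmett and Marstrand [GM]. Averaging over translations replaces the FKG inequality in the crossing estimates. The last step adapts Kesten's use of many concentric annuli [K].

After rescaling, assume that $\varphi\le\frac14$ and that its range of dependence is at most $\frac12$. Then the restrictions of $V$ to sets at distance at least $1$ are independent. The law of $V$ is invariant under translations and quarter turns, and is stochastically decreasing in $\lambda$. We write "$X\leftrightarrow Y$ in $\Omega$" if $V\cap\Omega$ contains a curve from $X$ to $Y$.

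### 4.1 Reduction

Set $\kappa_1=16^{-16}$.

**Lemma 3.** Let $W\in\{O,V\}$. If $u^W_\lambda(r)<\kappa_1$ for some $r\ge1$, then the probability that $W$ joins $\Lambda_1$ to $\partial\Lambda_n$ decays exponentially, and the complement of $W$ percolates almost surely.

*Proof.* Call $z\in\mathbb Z^2$ bad if $W$ crosses $2rz+(\Lambda_{3r}\setminus\Lambda_r)$. For $n\ge8r$, a connection from $\Lambda_1$ to $\partial\Lambda_n$ gives a self-avoiding path of $m=\lfloor n/2r\rfloor$ bad sites starting at $0$, with diagonal steps allowed. At least $m/16$ of its sites are congruent modulo $4$, and their states are independent. The probability is therefore at most $8^m\kappa_1^{m/16}=2^{-m}$.

A rectangle is crossed horizontally by $O$ exactly when it is not crossed vertically by $V$. By Borel–Cantelli, the complement of $W$ crosses $[0,2^{k+1}]\times[0,2^k]$ and $[0,2^k]\times[0,2^{k+1}]$ lengthwise for all large $k$. These crossings contain an unbounded path-connected set. $\square$

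**Proposition 4.** Suppose that
$$u^V_{\lambda_0}(r)\ge\kappa_1\quad\text{for all }r\ge1. \tag{6}$$
Then for every $\lambda<\lambda_0$, the probability that $V$ crosses a $6n\times2n$ rectangle lengthwise tends to one.

This implies Theorem D, as follows. Let $\lambda^*$ be the supremum of the $\lambda_0$ satisfying (6). For $\lambda>\lambda^*$, Lemma 3 applies to $V$. Any curve crossing $\Lambda_{3n}\setminus\Lambda_n$ crosses one of four $6n\times2n$ rectangles the short way. So for $\lambda<\lambda^*$, Proposition 4 gives $u^O_\lambda(n)\to0$, and Lemma 3 applies to $O$. Thus $\lambda^*=\lambda_c$, and the theorem follows.

For the rest of this section we assume (6).

### 4.2 Sprinkling and exploration

A *cell* is a square $z+\Lambda_{1/2}$ with $z\in\mathbb Z^2$.

**Lemma 5.** Let $0<\lambda'<\lambda$. There are $h=h(\lambda,\lambda')>0$ and a coupling in which
$$V_{\lambda'}\supset V_\lambda\cup\bigcup_{z\in\xi}(z+\Lambda_3),$$
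where $\xi\subset\mathbb Z^2$ is Bernoulli site percolation with parameter $h$, independent of $V_\lambda$.

*Proof.* Let $N,N'$ be Poisson variables with means $\lambda,\lambda'$. The ratios $\mathbb P(N'\ge j)/\mathbb P(N\ge j)$, $j\ge1$, are less than one and tend to zero. So they are all at most $1-h_0$ for some $h_0>0$. We can therefore arrange that $N'\le N(1-\zeta)$, where $\zeta$ is Bernoulli$(h_0)$ and independent of $N$.

Do this independently in each cell. Let $\eta$ and $\eta'$ consist of the first $N$ and the first $N'$ terms of an independent sequence of uniform points in the cell, and use the same field for both. Then $\eta'\subset\eta$, the family $(\zeta_w)_{w\in\mathbb Z^2}$ is independent of $(\eta,\varphi)$, and $\eta'$ has no point in the cell of $w$ when $\zeta_w=1$.

Represent each $\zeta_w$ as the maximum of 49 i.i.d. Bernoulli variables $\zeta_{w,z}$, indexed by the $z$ with $|z-w|_\infty\le3$. Put $z$ in $\xi$ if $\zeta_{w,z}=1$ for all 49 relevant $w$. These events are independent for different $z$. If $z\in\xi$, then $\eta'$ avoids $z+\Lambda_{7/2}$, so $z+\Lambda_3\subset V_{\lambda'}$. $\square$

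The *patch* at a point $x$ is $z+\Lambda_3$, where $z$ is a lattice point nearest to $x$. We call it *present* if $z\in\xi$. It contains $x$, lies in $x+\Lambda_4$, and meets every set at distance at most $2$ from $x$.

For compact sets $X\subset\Omega$, let $\mathcal C=\mathcal C(X,\Omega)$ consist of $X$ and all points joined to $X$ in $V\cap\Omega$. Let $A$ be the union of the cells meeting $\mathcal C$, and let $\mathcal G$ be the $\sigma$-field generated by $A$ and $V\cap A$. Put
$$F=\{x\in\mathbb R^2:\operatorname{dist}(x,\mathcal C)\ge2\}.$$
Throughout, $V'$ denotes an independent copy of $V$.

**Lemma 6.** The set $\mathcal C$ is $\mathcal G$-measurable. Given $\mathcal G$, the sets $V\cap F$ and $V'\cap F$ have the same law.

*Proof.* Fix a finite union of cells $A_0\supset X$, and let $\mathcal C_0=\mathcal C(X,\Omega\cap A_0)$. If $A=A_0$, then $\mathcal C=\mathcal C_0$.

Conversely, suppose the cells meeting $\mathcal C_0$ are exactly those of $A_0$. A curve from $X$ in $V\cap\Omega$ cannot reach any other cell, because its first point in such a cell would belong to $\mathcal C_0$. So $A=A_0$.

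Thus the event $\{A=A_0\}$, and the set $\mathcal C$ on that event, are determined by $V\cap A_0$. On that event $F\subset\{x:\operatorname{dist}(x,A_0)\ge1\}$. The restriction of $V$ to this last set is independent of $V\cap A_0$. Summing over $A_0$ proves the lemma. $\square$

**Lemma 7 (gluing).** Let $X\subset\Omega$, $Y$ and $\Omega'$ be compact, with $\Omega'+\Lambda_4\subset\Omega$. At intensity $\lambda$, let $E$ be the event that $\mathcal C$ meets $Y\cap\Omega'$, or that $V'\cap\Omega'$ contains a curve from $Y$ to $\mathcal C$. Then for $\lambda'<\lambda$,
$$\mathbb P_{\lambda'}(X\leftrightarrow Y\text{ in }\Omega)\ge h\,\mathbb P(E).$$

*Proof.* On $E$, some $x\in\Omega'$ with $\operatorname{dist}(x,\mathcal C)\le2$ either lies in $Y$ or is joined to $Y$ in $V'\cap F\cap\Omega'$. To find it, stop the curve when it first comes within distance $2$ of $\mathcal C$. By Lemma 6, such a point exists with $V$ in place of $V'$ with probability at least $\mathbb P(E)$. Given $V$, its patch is present with probability $h$, and this completes the connection in $V_{\lambda'}$. $\square$

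### 4.3 Crossing estimates

Write $\Delta\gamma$ for the endpoint of a curve $\gamma$ minus its starting point. An *$r$-arc at $p$* is a curve in $B(p,r)$ from $p$ to $\partial B(p,r)$.

**Lemma 8.** For planar curves $\gamma_1,\gamma_2$, the set
$$\gamma_1-\gamma_2=\{v:\gamma_1\cap(\gamma_2+v)\ne\emptyset\}$$
has area at least $|\det(\Delta\gamma_1,\Delta\gamma_2)|$.

*Proof.* Assume the determinant is non-zero, and consider the torus $\mathbb R^2/(\mathbb Z\Delta\gamma_1+\mathbb Z\Delta\gamma_2)$. For every $v$, the curves $\gamma_1$ and $\gamma_2+v$ project to loops in the homology classes $(1,0)$ and $(0,1)$. Such loops intersect. So the compact set $\gamma_1-\gamma_2$ projects onto the whole torus. $\square$

**Lemma 9.** For each $\lambda<\lambda_0$ there is $c>0$ with the following property. Let $r\ge100$ and $\rho=r/100$. Let $\sigma$ be a deterministic $\rho$-arc at $p$, let $e$ be a unit vector, and put $H=\{x\in B(p,2r):(x-p)\cdot e\ge r/2\}$. Then
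$$\mathbb P_\lambda(\sigma\leftrightarrow H\text{ in }B(p,2r))\ge c.$$

*Proof.* Take $p=0$. We apply Lemma 7 at intensity $\lambda_0$, with $X=H$, $Y=\sigma$, $\Omega=B(0,2r)$ and $\Omega'=B(0,7\rho)$. It suffices to bound $\mathbb P(E)$ below by an absolute constant.

By stationarity we may write $V=V_0+v$ and $V'=V_0'+w$. Here $V_0,V_0'$ are copies of the vacant set, $v,w$ are uniform in $B(0,9\rho)$, and all four are independent. Angles below are between unoriented lines. Consider two events.

* $G$: the set $V_0$ contains an $r$-arc $\gamma$ at a point of $B(0,\rho)$, with $\Delta\gamma\cdot e\ge r/\sqrt2$.
* $G'$: the set $V_0'\cap B(0,3\rho)$ contains a $\rho$-arc $\gamma'$ such that the angle between $\Delta\gamma'$ and $\Delta\sigma$ is at least $\pi/4$.

By (6), with probability at least $\kappa_1$ there is a vacant $r$-arc at some point of $\Lambda_r$. Cover $\Lambda_r$ by $200^2$ discs of radius $\rho$, and use translations and quarter turns. This gives $\mathbb P(G)\ge\kappa_1/(4\cdot200^2)$. Similarly, (6) at scale $\rho$ and a quarter turn give $\mathbb P(G')\ge\kappa_1/2$.

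Fix $V_0,V_0'$ for which both events hold. Let $\tau\subset B(0,2\rho)$ be an initial $\rho$-arc of $\gamma$. For every $v$, the curve $\gamma+v$ lies in $V\cap\Omega$. It ends in $H$, because $r/\sqrt2-10\rho\ge r/2$. Hence $\tau+v\subset\mathcal C$. Put $\delta=\sin(\pi/8)/(81\pi)$.

Suppose first that the angle between $\Delta\sigma$ and $\Delta\tau$ is at least $\pi/8$. By Lemma 8, $v$ lies in $\sigma-\tau\subset B(0,3\rho)$ with probability at least $\delta$. Then $\mathcal C$ meets $\sigma$, so $E$ occurs.

Otherwise, $\Delta\gamma'$ makes an angle of at least $\pi/8$ with both $\Delta\sigma$ and $\Delta\tau$. With probability at least $\delta$ we have $w\in\sigma-\gamma'\subset B(0,4\rho)$. Given such a $w$, with probability at least $\delta$ we have $v\in(\gamma'+w)-\tau\subset B(0,9\rho)$. Then the curve $\gamma'+w\subset V'\cap\Omega'$ meets both $\sigma$ and $\tau+v$, so $E$ occurs.

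Thus $\mathbb P(E)\ge\delta^2\,\mathbb P(G)\,\mathbb P(G')$. $\square$

We can now steer a cluster along any prescribed path.

**Lemma 10.** For $\lambda<\lambda_0$ and $N\in\mathbb N$ there is $c>0$ with the following property. If $r\ge100$, $\Gamma$ is a polygonal path from $p$ to $q$ of length at most $Nr$, and $\sigma$ is an $r$-arc at $p$, then
$$\mathbb P_\lambda\big(\sigma\leftrightarrow B(q,8r)\text{ in }\Gamma+B(0,11r)\big)\ge c.$$

*Proof.* Choose points $p=y_0,\dots,y_{4N}=q$ on $\Gamma$ with $|y_{j+1}-y_j|\le r/4$, and intensities $\lambda_0>\mu_0>\dots>\mu_{4N}=\lambda$. Let $\Omega=\Gamma+B(0,11r)$. Let $E_j$ be the event that $\mathcal C=\mathcal C(\sigma,\Omega)$ meets $B(y_j,8r)$. The event $E_0$ is certain.

The set $\mathcal C$ is path-connected and has diameter at least $r$. So on $E_j$ it contains an $(r/100)$-arc at some $p'\in B(y_j,8r)$. Put $D=|y_{j+1}-p'|\le8.25\,r$, and let $e$ point from $p'$ towards $y_{j+1}$ (any $e$ will do if $D=0$). Every $x$ in the corresponding set $H$ of Lemma 9 satisfies
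$$|x-y_{j+1}|^2\le D^2-Dr+4r^2\le64r^2.$$

Apply Lemma 9 to $V'$, conditionally on $V$. Then apply Lemma 7 with $X=\sigma$, $Y=B(y_{j+1},8r)$ and $\Omega'=B(y_j,10r)$. We obtain
$$\mathbb P_{\mu_{j+1}}(E_{j+1})\ge c_j\,\mathbb P_{\mu_j}(E_j),$$
where $c_j>0$ depends only on the intensities. The connection supplied by Lemma 7 in the last step is the one required. $\square$

**Corollary 11.** For $\lambda_1<\lambda_0$ there is $c_*>0$ such that the following hold for all $\lambda\le\lambda_1$ and $n,R\ge10^4$.

1. The set $V$ crosses $[0,6n]\times[0,n]$ horizontally with probability at least $c_*$.
2. For any deterministic curves $\sigma_1,\sigma_2$ from $\Lambda_R$ to $\partial\Lambda_{8R}$,
$$\mathbb P_\lambda(\sigma_1\leftrightarrow\sigma_2\text{ in }\Lambda_{8R}\setminus\Lambda_R)\ge c_*.$$

*Proof.* By monotonicity we may take $\lambda=\lambda_1$.

For 1, use Lemma 10 with $r=n/100$. Let $\Gamma$ be the segment from $(0,n/2)$ to $(6n+9r,n/2)$, and let $\sigma$ be vertical.

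For 2, after a rotation we may assume that $\sigma_2$ crosses $S=[-6R,6R]\times[4R,6R]$ vertically. Put $r=R/100$, and let $\sigma\subset\sigma_1$ be an $r$-arc at a point $p\in\partial\Lambda_{2R}$. Let $\Gamma$ run from $p$ along $\partial\Lambda_{2R}$ to $(-2R,0)$, and then straight to $(-7R,0)$, $(-7R,5R)$ and $q=(7R,5R)$ in turn. Its length is at most $32R$.

The tube $\Gamma+B(0,11r)$ lies in $\Lambda_{8R}\setminus\Lambda_R$. Any curve in it from $\sigma$ to $B(q,8r)$ crosses $S$ horizontally, and so meets $\sigma_2$. Apply Lemma 10. $\square$

### 4.4 Proof of Proposition 4

Fix $\lambda<\lambda_1<\lambda_0$, and let $c_*$ be as in Corollary 11. Let $P_n(\mu,m)$ be the probability, at intensity $\mu$, that
$$\Omega_m=[0,6n]\times[-m,n+m]$$
has no horizontal vacant crossing. We claim that for $0<\mu'<\mu\le\lambda_1$ there is $m_0$ such that, for all large $n$ and all $m\ge0$,
$$P_n(\mu',m+m_0)\le(1-c_*/2)\,P_n(\mu,m). \tag{7}$$

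Work at intensity $\mu$. Let $X,Y$ be the left and right sides of $\Omega_m$, and write $\mathcal C_X=\mathcal C(X,\Omega_m)$ and $\mathcal C_Y=\mathcal C(Y,\Omega_m)$. Let $\mathcal D$ be the event that there is no crossing, and let
$$\mathcal N=\{\operatorname{dist}(\mathcal C_X,\mathcal C_Y)\le2\}.$$

*The two clusters come close.* Apply Lemma 6 to $X$. The event $\mathcal D$ is then $\mathcal G$-measurable. The copy $V'$ crosses $\Omega_m$ with probability at least $c_*$. Follow such a crossing from $Y$ until it first comes within distance $2$ of $\mathcal C_X$. Either this happens at its starting point, or the portion followed lies in $F$. Lemma 6 therefore gives
$$\mathbb P_\mu(\mathcal D\cap\mathcal N)\ge c_*\,\mathbb P_\mu(\mathcal D). \tag{8}$$

*Close clusters merge after sprinkling.* Let $h=h(\mu,\mu')$. Choose $J$ with $(1-c_*h^2)^J\le\frac12$, and put $R_i=10^{4+i}$ for $1\le i\le J$. Assume $n>16R_J$.

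Now apply Lemma 6 to $X\cup Y$. Both clusters are measurable with respect to the new $\mathcal G$. On $\mathcal N$, choose a $\mathcal G$-measurable lattice point $z$ such that both clusters meet $z+\Lambda_3$. They are path-connected and have diameter at least $n$. Hence each contains a curve crossing each annulus
$$S_i=z+(\Lambda_{8R_i}\setminus\Lambda_{R_i}).$$

A *bridge* in $S_i$ is either of the following:

* a point of $S_i$ within distance $2$ of both clusters;
* a curve in $V\cap F\cap S_i$ whose endpoints are within distance $2$ of $\mathcal C_X$ and $\mathcal C_Y$ respectively.

Any curve in $V'\cap S_i$ from $\mathcal C_X$ to $\mathcal C_Y$ contains a bridge for $V'$. Indeed, stop it when it first comes within distance $2$ of $\mathcal C_Y$, and start it at the last time up to then at which it is within distance $2$ of $\mathcal C_X$.

The annuli are at mutual distance greater than $8$. By Lemma 6 and Corollary 11, given $\mathcal G$ they contain bridges independently, each with probability at least $c_*$.

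A bridge joins $X$ to $Y$ in $V_{\mu'}$ if the patches at its endpoints are present. There are at most two such patches, and different annuli use different patches. So, given $\mathcal G$ and on $\mathcal N$, the set $V_{\mu'}$ joins $X$ to $Y$ with probability at least
$$1-(1-c_*h^2)^J\ge\tfrac12.$$
This connection lies in $\Omega_m+\Lambda_{m_0}$, where $m_0=8R_J+7$. It therefore contains a horizontal crossing of $\Omega_{m+m_0}$. Consequently
$$P_n(\mu',m+m_0)\le\mathbb P_\mu(\mathcal D)-\tfrac12\mathbb P_\mu(\mathcal D\cap\mathcal N),$$
and (8) gives (7).

*Iteration.* The factor in (7) does not depend on $\mu-\mu'$. Fix $k$, and apply (7) along intensities $\lambda_1=\mu_0>\dots>\mu_k=\lambda$, starting from $m=0$. The total enlargement does not depend on $n$, so it is eventually less than $n/2$. Thus
$$\limsup_{n\to\infty}P_n(\lambda,n/2)\le(1-c_*/2)^k.$$
Letting $k\to\infty$ proves Proposition 4, and with it Theorem D. $\square$

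## 5. Proof of Theorem B

Comparison with constant radii gives $\lambda^\circ/b^2\le\lambda_c\le\lambda^\circ/a^2$. To approach these bounds, we place nearly extreme radii on a sparse network of wide walls. Fix an intensity $t\in(0,\infty)$ in one of two cases.

* **Case 1:** $t<\lambda^\circ/a^2$. Choose $\rho>a$ with $t<\lambda^\circ/\rho^2$, and put $I=[0,\rho]$.
* **Case 2:** $t>\lambda^\circ/b^2$. Choose $0<\rho<b$ with $t>\lambda^\circ/\rho^2$, and a compact interval $I\subset[\rho,\infty)$ with $\Phi(I)>0$.

We construct a field with $\lambda_c\ge t$ in Case 1, and one with $\lambda_c\le t$ in Case 2.

**Construction.** Fix a large constant $K$. Then choose $w\in(0,\frac12)$ so small that
$$p:=1-\exp\big(-4K((2+w)^2-4)\big)<\Phi(I).$$
Write $\Phi=p\Phi_0+(1-p)\Phi_1$, where $\Phi_0=\Phi(\cdot\mid I)$. Let $\varphi_0$ be the quantile function of $\Phi_0$ applied to the field $U$ of Section 3.2. Let $\varphi_1$ be the non-covering field with marginal $\Phi_1$ from Theorem A(2).

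Place *frames* $y+(\Lambda_{(2+w)L}\setminus\Lambda_{2L})$ at the points $y$ of a Poisson process of intensity $K/L^2$. Take the frames, $\varphi_0$ and $\varphi_1$ independent. Set $\varphi=\varphi_0$ on the union of the frames, and $\varphi=\varphi_1$ elsewhere.

A given point lies in a frame with probability $p$, so $\varphi$ has marginal $\Phi$. It is symmetric. Since $\varphi\le\max(\varphi_1,\max I)$, we have $M<\infty$ almost surely, so it does not cover. If $b<\infty$, it is bounded and has finite range.

For large $L$ and all $r\ge L$, the quantities $\alpha(12r)$ and $\ell_t(r)$ for $\varphi$ are at most those for $\varphi_1$. For $\ell_t$ this holds because $\varphi_0$ is bounded. For $\alpha$, condition on the frames and $\varphi_0$, which have range of dependence less than $5L$. Thus $\varphi$ is mixing and, by Lemma 1, satisfies the second hypothesis of Lemma 2 with $r_0=L$ when $L$ is large.

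By the *core* of a frame we mean its middle third, a square annulus of width $wL/3$.

**Case 1.** With probability $1-e^{-K}$ there is a frame centred in $\Lambda_{L/2}$. Every curve from $\Lambda_L$ to $\partial\Lambda_{3L}$ crosses its core.

By Lemma 1 for $\varphi_1$ and a union bound, with probability tending to one as $L\to\infty$, no disc of radius at least $wL/3$ meets $\Lambda_{3L}$. Every disc meeting the core is then centred in the frame, and so has radius at most $\rho$. Since $t<\lambda^\circ/\rho^2$, Theorem D for constant radii shows that such discs cross the core with probability tending to zero.

Hence $u^O_t(L)\le e^{-K}+o(1)$. For large $K$ and then large $L$, Lemma 2 gives $\lambda_c\ge t$.

**Case 2.** Call $z\in\mathbb Z^2$ open if some frame centred in $2Lz+\Lambda_{L/2}$ has, in its core, a surrounding circuit covered by the discs of radius $\rho$ around the points of $\eta$. If $wL/3>\rho$, the discs involved are centred in the frame, where $\varphi\ge\rho$. So the circuit lies in $O$.

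Since $t>\lambda^\circ/\rho^2$, a site is open with probability at least $1-e^{-K}-o(1)$. The sites have a range of dependence that does not depend on $K$ or $L$. Such a site process percolates once its marginals are close enough to one [LSS].

The frames of neighbouring open sites have centres at distance between $L$ and $3L$. Their circuits enclose a common point, and neither encloses the other because $w<1$. So the circuits intersect. For large $K$ and then large $L$, it follows that $\lambda_c\le t$.

**Intermediate values.** Let $b<\infty$ and $\lambda^\circ/b^2<t<\lambda^\circ/a^2$. The construction gives independent bounded, symmetric, finite-range fields $\psi,\psi'$ with marginal $\Phi$, whose critical intensities lie on opposite sides of $t$.

For $\theta\in[0,\infty)$, let $\psi_\theta$ equal $\psi'$ on an independent Poisson union of unit squares of intensity $\theta$, and equal $\psi$ elsewhere. Put $\psi_\infty=\psi'$. These fields are symmetric, have marginal $\Phi$, and have a common bound and a common range. Probabilities of local events are continuous in $\theta\in[0,\infty]$.

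Rescale as in Section 4. If $\lambda>\lambda_c(\psi_\theta)$, Theorem D gives $u^V_\lambda(r)<\kappa_1$ for some $r\ge1$. This inequality persists for $\theta'$ near $\theta$, and then Lemma 3 gives $\lambda_c(\psi_{\theta'})\le\lambda$. The same argument with $O$ handles $\lambda<\lambda_c(\psi_\theta)$.

So $\theta\mapsto\lambda_c(\psi_\theta)$ is continuous with values in $(0,\infty]$, and it takes the value $t$. $\square$
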